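# Late-time tails of fermion perturbations in rotating string-theory black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the late-time behaviour of a massless Dirac field outside the four-dimensional rotating black holes of string theory with four independent charges. For every non-extremal value of the rotation we prove that the mode with azimuthal number $m$ decays as $t^{-(2|m|+3)}$, and we obtain its amplitude. The radial and polar variables are never separated. The tail follows from the monodromy of the Dirac equation around $r=\infty$, which is a bounded operator on angular functions. In the static limit the amplitude is elementary and the multipole $\ell$ decays as $t^{-(2\ell+4)}$. This is one power faster than the law $t^{-(2\ell+3)}$ found numerically in earlier work. We derive that law too, and show that it describes the decoupled wave equation with unconstrained data.

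## I. INTRODUCTION

Intersecting branes provide string theory with a family of four-dimensional black holes carrying four charges and an angular momentum [1,2]. It contains the Schwarzschild, Kerr, Kerr–Newman and Kerr–Sen metrics, so it is a natural setting in which to ask what features of black hole relaxation are universal.

Fernández Piedra and de Oliveira [3] studied a massless Dirac field on the static members of this family. They computed quasinormal frequencies, fitted a falloff $t^{-(2\ell+3)}$ to numerical solutions of a decoupled wave equation, and left the analytical derivation as an open problem. Our aim is to solve this problem for the whole non-extremal rotating family.

Power-law tails were discovered by Price [4] and traced to a branch cut of the Green function in [5]. For scalar waves on Kerr the leading term has been established rigorously [6]. For the Dirac field, Ma and Zhang [7] proved a $t^{-4}$ law on Schwarzschild, and conjectured the rate $t^{-(2j+3)}$ for the mode of total angular momentum $j$. Millet [8] obtained the leading term on subextremal Kerr for every spin. Both works rest on the Teukolsky equation. For rotating stringy black holes the Dirac equation has been separated, for special charges, by adding a torsion term [9]. We know of no earlier result on the tail of the minimally coupled field on these backgrounds.

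Several of our tools are borrowed. They are complex scaling [10], the removal of the ingoing phase at the horizon [11], the flux argument against real modes [12], and a Morawetz multiplier [13]. Monodromy has been applied to separated radial equations in [14]. The observation that lets us dispense with separation is that the Dirac equation is hyperbolic in the imaginary direction of a suitable radial coordinate.

Section II describes the geometry and Section III gives the Dirac equation. In Section IV we continue the Green function to complex frequencies, and in Section V we exclude quasinormal modes from a neighbourhood of the real axis. The tail is derived in Section VI, where Eq. (32) is the main result. Section VII treats the static limit, and Section VIII contains our conclusions.

## II. ROTATING (3+1)-DIMENSIONAL BLACK HOLE FROM INTERSECTING BRANES

In the form given in [2], the metric is

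$$ds^2=-\frac{G}{\Delta^{1/2}}\Big(dt+\frac{aA\sin^2\theta}{G}d\phi\Big)^2+\Delta^{1/2}\Big(\frac{dr^2}{X}+d\theta^2+\frac{X\sin^2\theta}{G}d\phi^2\Big),\tag{1}$$

where

$$\begin{aligned}
X&=r^2-r_Hr+a^2,\qquad G=X-a^2\sin^2\theta,\qquad \Delta=A^2+G\,(B+a^2\cos^2\theta),\\
A&=r_H[(\Pi_c-\Pi_s)r+r_H\Pi_s],\\
B&=r^2+r_H(1+\Sigma_1)r+r_H^2[2(\Pi_c-\Pi_s)\Pi_s-\Sigma_3].
\end{aligned}\tag{2}$$

Here $\Pi_c=\prod_i\cosh\delta_i$ and $\Pi_s=\prod_i\sinh\delta_i$, with $\delta_1,\dots,\delta_4\ge0$. The $\Sigma_j$ are the elementary symmetric polynomials in $Q_i=\sinh^2\delta_i$, and the mass is $M=r_H(2+\Sigma_1)/4$. We assume $|a|<r_H/2$, so that $X$ has two real roots $r_-<r_+$. Setting $a=0$ gives the metric of [3].

Let $P=A^2+X(B+a^2\cos^2\theta)$. The identity $A^2+r(r-r_H)B=\prod_i(r+r_HQ_i)$ gives

$$\begin{aligned}
P&=\prod_i(r+r_HQ_i)+a^2B+a^2X\cos^2\theta,\\
\Delta&=\prod_i(r+r_HQ_i)+a^2\cos^2\theta\,[B+r(r-r_H)]+a^4\cos^4\theta .
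\end{aligned}\tag{3}$$

Both are positive for $r\ge r_+$. Indeed, the product is at least $r^4+r_H^3\Sigma_3r$, both $B$ and the square bracket exceed $-r_H^2\Sigma_3$, and $r_Hr>a^2$.

Define $\rho\in(0,\infty)$ and the isotropic radius $y$ by

$$r=\frac{r_H}{2}+2y_H\cosh\rho,\qquad y=y_He^{\rho},\qquad y_H=\frac{r_+-r_-}{4}.$$

The exterior metric becomes

$$ds^2=\Delta^{1/2}\Big[-\frac{dt^2}{n^2}+d\rho^2+d\theta^2+S^2(d\phi-\Omega\,dt)^2\Big],\tag{4}$$

$$n^2=\frac PX,\qquad S^2=\frac{P}{\Delta}\sin^2\theta,\qquad \Omega=\frac{aA}{P}.\tag{5}$$

These functions are real analytic and invariant under $\theta\to\pi-\theta$. We need three further properties.

First, $\rho n$, $S/\sin\theta$ and $\Omega$ are even and holomorphic near the horizon $\rho=0$, and

$$n=\frac1{\kappa\rho}+O(\rho),\qquad \Omega=\Omega_H+O(\rho^2),\tag{6}$$

with $\kappa=2y_H/A(r_+)$ and $\Omega_H=a/A(r_+)$.

Second, $n/y$, $S/\sin\theta$ and $\Omega$ are holomorphic in $1/y$ at infinity, and

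$$n=y+2M+O(y^{-1}),\qquad \frac{S}{\sin\theta}=1+O(y^{-2}),\qquad \Omega=O(y^{-3}).\tag{7}$$

Third, $n^2=n_0^2-a^2\sin^2\theta$, where $n_0^2=A^2/X+B+a^2$ depends only on $r$. With $c_\pm=A(r_\pm)^2/(r_+-r_-)$ we have

$$(r-r_+)^2\frac{dn_0^2}{dr}=-c_++c_-\Big(\frac{r-r_+}{r-r_-}\Big)^2+(r-r_+)^2\frac{dB}{dr}.\tag{8}$$

The right side has positive derivative and runs from $-c_+<0$ to $+\infty$. Hence $n_0$ has exactly one critical point, a non-degenerate minimum.

## III. FUNDAMENTAL EQUATIONS

The massless Dirac equation splits into two Weyl equations. The reflection $\theta\to\pi-\theta$ exchanges them, so we treat only one.

As in [3] we use conformal invariance, here to rescale (4) to unit lapse. The spatial metric is then $n^2(d\rho^2+d\theta^2+S^2d\phi^2)$. The Hamiltonian is the Dirac operator of this metric plus the rotation term $-i\Omega\partial_\phi+\frac14\boldsymbol\sigma\cdot(\nabla\Omega\times\partial_\phi)$. In the frame adapted to $(\rho,\theta,\phi)$ we write

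$$\Psi=\Delta^{-3/8}n^{1/2}S^{-1/2}e^{im\phi}\,u(t,\rho,\theta),\qquad m\in\mathbb Z+\tfrac12 .$$

With $\sigma\equiv\sigma_1$ the equation is

$$i\partial_tu=Hu,\qquad H=n^{-1}(-i\sigma\partial_\rho+\Theta+V)+m\Omega,\tag{9}$$

$$\Theta=-i\sigma_2\partial_\theta+\frac{m\sigma_3}{\sin\theta},\qquad V=m\sigma_3\Big(\frac1S-\frac1{\sin\theta}\Big)+\frac{nS}{4}(\sigma_1\partial_\theta\Omega-\sigma_2\partial_\rho\Omega).\tag{10}$$

From now on $m$ is fixed, and $H$ is then elliptic. The spatial metric is complete and the rotation term is bounded. Therefore $H$ is essentially self-adjoint on smooth compactly supported spinors, for the measure $n\,d\rho\,d\theta$ [15].

The potential $V$ is Hermitian. It acts smoothly on spinors over the sphere, because $S^2/\sin^2\theta=1+O(\sin^2\theta)$. It is holomorphic at $\rho=0$, and it is holomorphic in $1/y$ and $O(y^{-2})$ at infinity.

The operator $\Theta$ is the Dirac operator of the round sphere. It anticommutes with $\sigma$, so $K=-i\sigma\Theta$ is self-adjoint and unitarily equivalent to $\Theta$. In the sector $m$ the eigenvalues of $K$ are simple and equal to $\pm k,\pm(k+1),\dots$ [16], where

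$$k=|m|+\tfrac12 .$$

We regard $u$ as a function of $\rho$ with values in $L^2((0,\pi);\mathbb C^2)$, whose product and norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$. The $L^2(d\rho)$ norm is $\|\cdot\|$, and $\|u\|_{H^1}=\|u'\|+\|Ku\|$. Constants $C,c>0$ may depend on $m$ and on the black hole.

The equation $(H-\omega)u=f$ takes the form

$$u'-\mathcal Gu=i\sigma nf,\qquad \mathcal G=K+i\sigma\,[\,n(\omega-m\Omega)-V\,].\tag{11}$$

Where $f=0$, the radial flux $J=\langle u,\sigma u\rangle$ obeys

$$J'=-2\,\mathrm{Im}\,\omega\;\langle u,nu\rangle .\tag{12}$$

Near the horizon $\mathcal G=K+i\varpi\sigma/\rho+O(1)$, where $\varpi=(\omega-m\Omega_H)/\kappa$. A solution is *ingoing* if $u=\rho^{-i\varpi}\varphi$, where $\varphi$ is in $H^1$ near $\rho=0$ and $\varphi_+(0)=0$. Here $\varphi_+=\frac12(1+\sigma)\varphi$. For real $\omega$ an ingoing solution has $J(0)=-|\varphi(0)|^2$.

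We also need a bilinear product. The antiunitary map $v(\theta)\mapsto\sigma_3\bar v(\pi-\theta)$ commutes with $n$, $\Omega$, $\Theta$, $V$ and $K$, and anticommutes with $\sigma$. Define

$$(v,u)=\int_0^\pi v(\pi-\theta)^T\sigma_3u(\theta)\,d\theta,\qquad [v,u]=(v,-i\sigma u),\qquad \langle\!\langle v,u\rangle\!\rangle=\int(v,nu)\,d\rho .\tag{13}$$

For the form $(\cdot,\cdot)$, the first five operators are symmetric and $\sigma$ is antisymmetric. Hence, if $(H-\omega)u=f$ and $(H-\omega)v=g$,

$$[v,u]'=(v,nf)-(ng,u).\tag{14}$$

The Wronskian $[v,u]$ only pairs components with opposite values of $\sigma$. For two ingoing solutions it is therefore $O(\rho^{1/2-2|\mathrm{Im}\,\varpi|})$, and vanishes at the horizon when $|\mathrm{Im}\,\varpi|<1/4$.

Finally, let $Y_+$ be the unit eigenvector $KY_+=kY_+$, with its phase chosen so that $(Y_+,Y_+)=1$. Put $Y_-=-i\sigma Y_+$. Then $KY_-=-kY_-$, and $Y_\pm$ are orthonormal for $(\cdot,\cdot)$.

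## IV. TIME EVOLUTION OF DIRAC PERTURBATIONS

The evolution is the inverse Laplace transform of $(H-\omega)^{-1}f$. In this section we continue that function below the real axis.

### A. Complex radius

Replace $\rho$ by a complex variable $z$. Along a vertical line the homogeneous equation reads $\partial_su=i\mathcal G(z+is)u$. Since $K$ is self-adjoint, this is a symmetric hyperbolic system on the sphere. Its propagator $U$ is given by the Dyson series about $e^{isK}$, preserves smoothness, and satisfies

$$\|U(z+is,z)\|\le\exp\Big|\int_0^s\big\|\text{Hermitian part of }i(\mathcal G-K)\big\|\,ds'\Big| .\tag{15}$$

A solution along a smooth curve $z(\rho)$ with $\mathrm{Re}\,z=\rho$ is smooth by ellipticity. Extend it by $u(z+is)=U(z+is,z)u(z)$. The defect $\partial_\rho u-z'\mathcal Gu$ solves the same hyperbolic system and vanishes at $s=0$, so it vanishes identically. The extension is therefore a holomorphic solution, on any vertical segment where $\mathcal G$ is holomorphic. This has two consequences.

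**(a)** *For real $\omega$, a homogeneous solution with $|u(\rho)|\to0$ as $\rho\to0$ vanishes identically.*

Near $z=0$ the integrand of (15) is at most $|\varpi|\rho/(\rho^2+s'^2)+C$, whose integral is bounded uniformly in $\rho$. Thus $u(\rho+is)\to0$ as $\rho\to0$, uniformly for small $s$. By Schwarz reflection $u=0$ near the horizon, and by analyticity $u=0$ everywhere.

**(b)** *Let $\omega\neq0$, and let $u$ be a homogeneous solution for large $\mathrm{Re}\,z$. If $u$ is square integrable on one line $\mathrm{Im}\,z=\vartheta$ with $0<\arg\omega+\vartheta<\pi$, it decays like $\exp(-ce^\rho)$ on all such lines.*

On such a line (7) gives $J'\le-ce^\rho|u|^2$ for large $\rho$. The flux is decreasing and integrable, hence non-negative. Since $J\le|u|^2$, it follows that $J\le C\exp(-ce^\rho)$. Also $\int_\rho^\infty e^{\rho'}|u|^2d\rho'\le CJ(\rho)$, and ellipticity gives the same decay in $H^1$.

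By (15), a vertical shift by $s$ costs at most a factor $\exp(C|s|e^\rho)$. The decay thus passes to neighbouring lines. The allowed step is locally uniform in $\vartheta$, which proves (b).

### B. The horizon and infinity

The equation for $\varphi$ near the horizon is modelled by

$$L_H=\partial_\rho-K-i\varpi(1+\sigma)/\rho\qquad\text{on}\qquad\mathcal D_0=\{\varphi\in H^1(0,\infty):\varphi_+(0)=0\}.$$

It is bounded from $\mathcal D_0$ to $L^2$ by Hardy's inequality. Let $w=1+|\varpi|$. We claim that for $|\mathrm{Im}\,\varpi|\le cw^{-3}$ the operator $L_H$ is invertible, with

$$\|\varphi\|_{H^1}\le Cw^3\|L_H\varphi\| .\tag{16}$$

By a Neumann series it suffices to take $\varpi$ real. Restrict to an eigenspace of $K^2$ and rescale $\rho$ so that $K^2=1$. Put $u=\rho^{-i\varpi}\varphi$ and $F=\rho^{-i\varpi}L_H\varphi$, so that $u'=i\sigma\mathcal Nu+F$ with $\mathcal N=\varpi/\rho-\Theta$. Write $Z^2=\|u\|\|F\|+\|F\|^2$.

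Integrating the flux gives $|u(0)|^2\le2Z^2$. Since $|u|'\le|u|+|F|$, we get $|u|^2\le CZ^2$ on $[0,8]$. If $|\varpi|\ge1$, we also integrate

$$\langle u,\mathcal Nu\rangle'=-\varpi\rho^{-2}|u|^2+2\,\mathrm{Re}\langle\mathcal Nu,F\rangle$$

over $[1,\infty)$, and obtain $\int_1^\infty\rho^{-2}|u|^2\le CZ^2$. In all cases $\int_0^{4w}|u|^2\le Cw^2Z^2$.

For $\rho\ge2w$ the potential $\varpi\sigma/\rho$ has norm at most $1/2$, while $\|(\partial_\rho-K)v\|\ge\|v\|$ for $v$ vanishing near zero. Applying this to $u$ cut off between $2w$ and $4w$ gives $\|u\|^2\le Cw^2Z^2$, that is, $\|u\|\le Cw^2\|F\|$.

Undoing the scaling and summing over eigenspaces, $\|K\varphi\|\le Cw^2\|L_H\varphi\|$. The identity

$$\mathrm{Re}\int\big\langle\varphi_+'-2i\varpi\varphi_+/\rho,\ \varphi_+/\rho\big\rangle\,d\rho=\tfrac12\|\varphi_+/\rho\|^2$$

then bounds $\varphi_+/\rho$, and the equation bounds $\varphi'$. This proves (16). At $\varpi=0$ the adjoint has no kernel, because $K$ and $\sigma$ have no common eigenvector. Invertibility follows for all real $\varpi$ by continuity.

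At infinity the model is the flat operator $L_\infty=\partial_\rho-K-i\sigma\omega'y$ on the whole real line, with $\mathrm{Im}\,\omega'>0$. For $|\beta|<k$ it is invertible on the spaces with weight $e^{\beta\rho}$, and

$$\|e^{\beta\rho}\varphi\|_{H^1}+\|\omega'ye^{\beta\rho}\varphi\|\le C\|e^{\beta\rho}L_\infty\varphi\|,\tag{17}$$

where $C$ depends on $\omega'$ only through its argument.

To see this, translate $\rho$ so that $|\omega'|=1$, and first take $\beta=0$ and $F=L_\infty\varphi$. Integrating the flux identity with the weights $1$ and $y$ gives

$$\int y|\varphi|^2\le C\|\varphi\|\|F\|,\qquad \|y\varphi\|^2\le C\Big(\int y|\varphi|^2+\|y\varphi\|\|F\|\Big).$$

Together with $\|\varphi\|_{H^1}\le C(\|F\|+\|y\varphi\|)$ these imply (17). The adjoint has no kernel, since its flux is monotone and integrable.

A weight replaces $L_\infty$ by $L_\infty-\beta$. By the case $\beta=0$, this is a small perturbation on the eigenspaces $K^2=j^2$ with $j$ large. On each of the finitely many others it is an ordinary differential operator with exponents $\pm j$ at $y=0$. For $|\beta|<k\le j$ it is Fredholm, of index zero by continuity. A solution of $L_\infty\varphi=0$ that is $O(y^{-\beta})$ at $y=0$ is $O(y^j)$ there, so it belongs to the unweighted kernel and vanishes.

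### C. The Green function

Fix a large $\rho_1$, beyond the support of the data and the region of observation, such that $\mathcal G$ is holomorphic for $\mathrm{Re}\,z>\rho_1-1$. Let $\eta$ be a smooth step from $0$ at $\rho\le\rho_1$ to $1$ at $\rho\ge\rho_1+1$. Let $\tau$ be smooth, equal to $\log\rho$ for $\rho\le\frac12$ and to zero for $\rho\ge1$. On the contour $z=\rho+i\vartheta\eta(\rho)$ define

$$L_\vartheta(\omega)=e^{i\varpi\tau}\big(\partial_\rho-z'\mathcal G(z)\big)e^{-i\varpi\tau}.\tag{18}$$

For $\omega\ne0$ its domain is $\mathcal D=\mathcal D_0\cap e^{-\rho}L^2$, and for $\omega=0$ it is $\mathcal D_0$. We call $(\omega,\vartheta)$ *admissible* if $-\pi<\arg\omega<2\pi$, $|\mathrm{Im}\,\omega|<c(1+|\omega|)^{-3}$ and $0<\arg\omega+\vartheta<\pi$.

Conjugation by the unitary $e^{i\vartheta\eta K}$ removes the factor $z'$ in front of $K$. After this, $L_\vartheta(\omega)$ differs from $L_H$ on finite intervals by an operator bounded on $L^2$. At large $\rho$ it differs in the same way from a unitary conjugate of $L_\infty$, with $\omega'=\omega e^{i\vartheta}$. The embedding $\mathcal D\subset L^2$ is compact. Joining the two model inverses by a partition of unity therefore shows that $L_\vartheta(\omega)$ is Fredholm for admissible parameters.

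**Zero frequency.** At $\omega=0$ the difference from $L_H$ tends to zero at infinity, so $L_\vartheta(0)$ is Fredholm of index zero. This remains true with a weight $e^{\beta\rho}$, $|\beta|<k$, because $\partial_\rho-K-\beta$ is invertible on the line.

At large $\rho$ a solution in one of these spaces obeys $u'-Ku=O(e^{-2\rho})u$. Solving this in the eigenbasis of $K$ and iterating gives

$$u=\alpha\,y^{-k}Y_-+\tilde u,\qquad e^{(k+1-\delta)\rho}\tilde u\in H^1\quad\text{for every }\delta>0 .\tag{19}$$

Since $U(z+is,z)=e^{isK}+O(e^{-2\rho})$ at zero frequency, (19) holds with the same $\alpha$ on every horizontal line.

An element of the kernel thus decays on the real axis. Its flux is constant, hence zero. So $\varphi(0)=0$, and (a) gives $u=0$. We conclude that $L_\vartheta(0)$ is invertible for all $|\beta|<k$.

**Small frequency.** Let $-\pi/2\le\arg\omega\le3\pi/2$, and take $\vartheta=\pi/2-\arg\omega$, so that $\omega'=i|\omega|$. Put $\rho_\omega=\log(1/|\omega|)$. Choose cutoffs with $\eta_a^2+\eta_b^2=1$ and derivatives $O(1/\rho_\omega)$, where $\eta_a$ is supported in $\rho\le\rho_\omega/2$ and $\eta_b$ in $\rho\ge\rho_\omega/4$.

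On these supports $L_\vartheta(\omega)$ differs by $O(|\omega|^{1/2})$ from $L_\vartheta(0)$ and from $L_\infty$, respectively. Hence $\eta_aL_\vartheta(0)^{-1}\eta_a+\eta_bL_\infty^{-1}\eta_b$ is a left and right inverse up to errors of norm $O(1/\rho_\omega)$. For small $|\omega|$ the operator $L_\vartheta(\omega)$ is therefore invertible, and

$$\|e^{\beta\rho}\varphi\|_{H^1}\le C_\beta\|e^{\beta\rho}L_\vartheta(\omega)\varphi\|,\qquad0\le\beta<k,\tag{20}$$

uniformly in $\omega$. The admissible set is connected, so the index is zero throughout it.

For $f$ with compact support in $(0,\rho_1)$ we now define

$$R(\omega)f=e^{-i\varpi\tau}L_\vartheta(\omega)^{-1}\big(e^{i\varpi\tau}i\sigma nf\big)\Big|_{\rho\le\rho_1}.$$

By (b) this does not depend on $\vartheta$. For $\mathrm{Im}\,\omega>0$ we may take $\vartheta=0$. The solution then has finite norm, so it equals $(H-\omega)^{-1}f$.

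By (20), $R$ is holomorphic and bounded in a small disc about zero, cut along the negative imaginary axis. By the analytic Fredholm theorem, with $\vartheta=\pm\pi/2$, it is meromorphic near the rest of the real axis. Its poles are the quasinormal frequencies.

## V. QUASINORMAL MODES NEAR THE REAL AXIS

### A. Absence of real frequencies

Suppose that $R(\omega)f$ has a pole at a real $\omega_0\neq0$. Its leading Laurent coefficient is a non-zero ingoing solution of the homogeneous equation on $(0,\rho_1]$.

For $\mathrm{Im}\,\omega>0$, integrating (12) from $\rho_1$ to infinity gives $J(\rho_1)\ge0$. This inequality passes to the leading coefficient. But the flux of that coefficient is constant and equals $-|\varphi(0)|^2$. Hence $\varphi(0)=0$, which contradicts (a).

### B. A high-frequency estimate

Put $dx=n_0\,d\rho$, with $x=0$ at the minimum of $n_0$. Let $\langle x\rangle=(1+x^2)^{1/2}$, $W=1/n_0$ and $\nu=Wn=(1-a^2W^2\sin^2\theta)^{1/2}$. In this subsection only, $|\cdot|$ is the pointwise norm, and all products and integrals use $dx\,d\theta$. This measure is equivalent to $n\,d\rho\,d\theta$.

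Take $\omega=\lambda+i\varepsilon$, with $0<\varepsilon\le1$ and $|\lambda|$ large. Set $T=-i\sigma\partial_x$, $E=\nu(\lambda-m\Omega)$ and $g=\nu(H-\omega)u$. Then

$$(T+W\Theta+WV-E)u=g+i\varepsilon\nu u\equiv g_1 .\tag{21}$$

Two bounds are immediate:

$$\varepsilon\|u\|^2\le C\int|u||g|,\qquad\|\partial_xu\|\le C(|\lambda|\|u\|+\|g\|).\tag{22}$$

The first is the imaginary part of (21) paired with $u$. The second follows from $(T+W\Theta)^2=T^2+W^2\Theta^2+W_xK$ and $|W_x|\le CW$.

Define $p=\langle x\rangle^{-2}$ and $q=-(\arctan x)\,W_x/W$. By (6)–(8), $q$ is bounded and $q\ge c\,x^2\langle x\rangle^{-3}$. The quantities $WV$ and $(WV)_x$ are $O(p)$, and so are the first two derivatives of $\nu$, $\Omega$ and $q$.

Let $u$ be smooth with compact support. Commuting the operator in (21) with $\mathcal A=(\arctan x)\,\partial_x+p/2$ gives

$$2\,\mathrm{Re}\langle g_1,\mathcal Au\rangle=\mathrm{Re}\langle pTu+qW\Theta u,\,u\rangle+\big\langle u,(\arctan x)(E-WV)_x\,u\big\rangle .\tag{23}$$

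We multiply this by $\lambda$ and estimate the terms using

$$\mathcal E=\int\big(p|Tu|^2+q|W\Theta u|^2\big),\qquad I=\int p|u|^2,\qquad I_2=\int x^2p^2|u|^2 .$$

Since $(\arctan x)\,\nu_x\ge0$, the last term of (23) contributes at least $-C|\lambda|(II_2)^{1/2}$.

In the first term we substitute $\lambda u=h(Tu+W\Theta u+WVu-g_1)$, where $h=\lambda/E$ lies between positive constants. The result is at least

$$c\,\mathcal E+\mathrm{Re}\langle\gamma Tu,\Theta u\rangle-C(I+\|g_1\|^2),\qquad\gamma=h(p+q)W .$$

Because $T$ and $\Theta$ anticommute, the cross term satisfies

$$2\,\mathrm{Re}\langle\gamma Tu,\Theta u\rangle=\mathrm{Re}\langle u,\gamma_xKu\rangle+\mathrm{Re}\langle u,-i\sigma_2\gamma_\theta Tu\rangle .$$

Here $\gamma_\theta=O(p)$. The function $b=\gamma_x/W$ is bounded, with $b_x=O(p)$. By (21),

$$WKu=\partial_xu-i\sigma(E-WV)u-i\sigma g_1 .$$

When this is paired with $bu$, the term containing $E$ is imaginary and the derivative term gives $-\frac12\int b_x|u|^2$. The cross term is therefore $O\big(I+(I\mathcal E)^{1/2}+\int|u||g_1|\big)$. Collecting the terms,

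$$c\,\mathcal E\le I+|\lambda|(II_2)^{1/2}+\|g_1\|^2+|\lambda|\int|g_1|\,(|\partial_xu|+|u|).\tag{24}$$

Since $x^2p^2\le C\min(p,q)$, Eq. (21) also gives $\lambda^2I_2\le C(\mathcal E+I+\|g_1\|^2)$. Integrating $(x\langle x\rangle^{-3})_x|u|^2$ by parts gives $I\le C\big(I_2+(I_2\mathcal E)^{1/2}\big)$. These two inequalities show that $\mathcal E+\lambda^2I_2+|\lambda|I\le C(\mathcal E+I+\|g_1\|^2)$.

For large $|\lambda|$ the first two terms on the right of (24) can thus be absorbed. The resulting inequality extends by density to the domain of $H$. Inserting $g_1=g+i\varepsilon\nu u$ and using (22), we find

$$|\lambda|I\le C\lambda^2\|\langle x\rangle g\|\big(\|\langle x\rangle g\|+I^{1/2}\big).$$

Hence $\|\langle x\rangle^{-1}(H-\omega)^{-1}\langle x\rangle^{-1}\|\le C|\lambda|$. Interpolation with $\|(H-\omega)^{-1}\|\le C/\varepsilon$ yields

$$\|\langle x\rangle^{-1/2}(H-\omega)^{-1}\langle x\rangle^{-1/2}\|\le C(|\lambda|/\varepsilon)^{1/2}.\tag{25}$$

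### C. A region without quasinormal modes

Let $\lambda=\mathrm{Re}\,\omega$ have large modulus, and let $|\mathrm{Im}\,\omega|\le\frac12|\lambda|^{-10}$. Choose $\vartheta=\lambda^{-11}$. The imaginary part $\varepsilon$ of $\omega'=\omega e^{i\vartheta}$ is then positive and comparable to $|\lambda|^{-10}$.

We first estimate $L_0(\omega')$, which lives on the real contour. Since $\langle x\rangle\le Cn$ and $d\rho=W\,dx$, Eq. (25) implies $\|\varphi\|\le C(|\lambda|/\varepsilon)^{1/2}\|L_0(\omega')\varphi\|$. On $\rho\le\rho_1+2$ the difference $L_0(\omega')-L_H$ is bounded by $C|\lambda|$. Applying (16) to a cut-off $\varphi$ gives

$$\|\varphi\|_*\equiv\|\varphi\|+\|\varphi\|_{H^1(0,\rho_1+1)}\le C|\lambda|^{19/2}\|L_0(\omega')\varphi\| .$$

Next we compare the two contours. At large $\rho$ the growing terms $\omega y(z)$ and $\omega'y(\rho)$ coincide. Using Hardy's inequality at the horizon, we get

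$$\|(L_\vartheta(\omega)-L_0(\omega'))\varphi\|\le C|\lambda\vartheta|\,\|\varphi\|_*=C|\lambda|^{-10}\|\varphi\|_* .$$

This error can be absorbed. So $L_\vartheta(\omega)$ is injective, and it is invertible because its index is zero.

Together with the previous results, this shows that $R$ is holomorphic for $\mathrm{Im}\,\omega\ge-c(1+|\mathrm{Re}\,\omega|)^{-10}$, apart from the cut. In that region, as an operator on $L^2$ of a compact set,

$$\|R(\omega)\|\le C(1+|\omega|)^{10}.\tag{26}$$

## VI. LONG TIME TAILS

The profile of the tail will be the unique ingoing zero-frequency solution with

$$\Phi=y^kY_++O(y^{k-1}),\qquad y\to\infty .$$

To construct it, note that $L_0(0)(\eta y^kY_+)=O(y^{k-2})$, and remove this error using the inverse with weight $\beta=1-k$. Uniqueness follows from the injectivity of $L_0(0)$ for $|\beta|<k$.

Let $\alpha(f)$ be the coefficient in (19) for the solution $R(0)f$. Integrating (14) with $v=\Phi$ gives

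$$\alpha(f)=-\langle\!\langle\Phi,f\rangle\!\rangle .\tag{27}$$

Now put $\omega=-i\varepsilon$ with $\varepsilon>0$ small. Let $u^+$ and $u^-$ be the values of $R(\omega)f$ on the right and left sides of the cut. By Section IV they extend holomorphically to $\mathrm{Re}\,z\ge\rho_1$, and $u^\pm$ decays on the line $\mathrm{Im}\,z=\pm\pi$. We compute their difference in three steps.

**The far field.** Let $\hat h_l$ and $\hat\jmath_l$ be the Riccati–Hankel and Riccati–Bessel functions. We normalize them by $\hat h_0(\xi)=e^{i\xi}$ and $\hat h_l\simeq(2l-1)!!\,\xi^{-l}$ as $\xi\to0$. The flat equation $u'=(K+i\sigma\omega y)u$ has the solution

$$h_\omega=\frac{\omega^k}{(2k-1)!!}\big[\hat h_k(\omega y)Y_--\hat h_{k-1}(\omega y)Y_+\big].\tag{28}$$

On the lines $\mathrm{Im}\,z=\pm\pi$ we have $\omega y=i\varepsilon|y|$. There $h_\omega$ decays exponentially, and

$$|h_\omega|\le C|y|^{-k},\qquad|h_\omega-y^{-k}Y_-|\le C\varepsilon|y|^{1-k}.$$

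Write the zero-frequency solution $\varphi$ as $\alpha(f)\eta(\rho-1)y^{-k}Y_-+\tilde\varphi$, and replace $y^{-k}Y_-$ by $h_\omega$. The result solves the problem at frequency $\omega$ up to an error

$$O(\varepsilon e^{-k\rho})+O(\varepsilon e^\rho)\,\tilde\varphi$$

at large $\rho$, plus an $O(\varepsilon)$ error in $L^2$ on a finite interval. By (19), the total error is $O(\varepsilon)$ with weight $\beta=k-\delta$. Then (20) shows that at the point $|y|=1/\varepsilon$ of the line $\mathrm{Im}\,z=\pm\pi$,

$$u^\pm=\alpha(f)\,h_\omega+O(\varepsilon^{k+1-\delta})\|f\| .\tag{29}$$

The first term has size $O(\varepsilon^k)$.

**The monodromy.** Let $v^-$ be the solution on the left side of the cut with a second source $g$. Two solutions that decay on the same line have zero Wronskian, so $[v^-,u^-]=0$. Integrating (14) from the horizon to $\rho_1$ gives

$$\langle\!\langle g,u^+-u^-\rangle\!\rangle=-[v^-,u^+].$$

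This Wronskian is constant in the half-plane. We evaluate it at the point $z_0$ with $\mathrm{Im}\,z_0=-\pi$ and $|y|=1/\varepsilon$.

The coefficients have period $2\pi i$ in $z$. Hence $u^+(z+2\pi i)$ is also a solution, and it decays on $\mathrm{Im}\,z=-\pi$. In terms of the monodromy operator $\mathcal M=U(z_0+2\pi i,z_0)$, this means that $[v^-,\mathcal Mu^+]=0$ at $z_0$. We arrive at the exact formula

$$\langle\!\langle g,u^+-u^-\rangle\!\rangle=[v^-,(\mathcal M-1)u^+]_{z=z_0}.$$

On the circle $|y|=1/\varepsilon$, Eq. (7) gives

$$\mathcal G=K+i\sigma\omega y+2iM\omega\sigma+O(\varepsilon^2)$$

in operator norm. Let $U_0(z)$ be the flat propagator starting at $z_0$. It is uniformly bounded by (15), and it preserves the Wronskian. It returns to the identity after one turn, because the eigenvalues of $K$ are integers and the flat solutions are single-valued Riccati–Hankel functions. Duhamel's formula gives

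$$\mathcal M-1=2M\omega\int_{z_0}^{z_0+2\pi i}U_0^{-1}\,i\sigma\,U_0\,dz+O(\varepsilon^2).\tag{30}$$

In particular $\mathcal M-1=O(\varepsilon)$, so (29) holds for $u^+$ at $z_0$ as well. Since $[v,i\sigma u]=(v,u)$, we obtain

$$\langle\!\langle g,u^+-u^-\rangle\!\rangle=2M\omega\,\alpha(f)\alpha(g)\int_{z_0}^{z_0+2\pi i}(h_\omega,h_\omega)\,dz+O(\varepsilon^{2k+2-\delta})\|f\|\|g\| .$$

**The residue.** With $\xi=\omega y$ we have $dz=d\xi/\xi$. The integral therefore selects the constant term in the Laurent series of $\hat h_k^2+\hat h_{k-1}^2$.

Let $\hat h_l^-=\hat h_l-2i\hat\jmath_l$ be the incoming function, so that $\hat h_l^2=\hat h_l\hat h_l^-+2i\hat\jmath_l\hat h_l$. The first product is a polynomial in $1/\xi$ with constant term $1$. The second is $O(\xi)$. The integral thus equals $4\pi i\,\omega^{2k}/[(2k-1)!!]^2$. Using (27) and $\omega=-i\varepsilon$, and letting $g$ vary, we find on compact sets

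$$u^+-u^-=(-1)^k\frac{8\pi M\,\varepsilon^{2k+1}}{[(2k-1)!!]^2}\,\langle\!\langle\Phi,f\rangle\!\rangle\,\Phi+O(\varepsilon^{2k+2-\delta})\|f\| .\tag{31}$$

We now return to the time domain. For smooth initial data $f$ of compact support and $t>0$,

$$u(t)=\frac1{2\pi i}\int_{\mathrm{Im}\,\omega=1}e^{-i\omega t}R(\omega)f\,d\omega .$$

In units $r_H=1$, insert

$$R(\omega)f=-\sum_{j<N}\frac{(H+i)^jf}{(\omega+i)^{j+1}}+\frac{R(\omega)(H+i)^Nf}{(\omega+i)^N}.$$

The rational terms give exponentially small contributions and have no discontinuity. In the last term, move the contour to $\mathrm{Im}\,\omega=-c(1+|\mathrm{Re}\,\omega|)^{-10}$, wrapping it around the cut. By (26), the part away from the cut is $O(t^{-(N-11)/10})$, which is negligible for large $N$. Since $R$ is bounded near zero, the cut contributes

$$-\frac1{2\pi}\int_0^ce^{-\varepsilon t}(u^+-u^-)\,d\varepsilon .$$

Substituting (31) gives the main result.

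**Theorem.** *Let $\delta_1,\dots,\delta_4\ge0$ and $|a|<r_H/2$. Consider a massless Dirac field of fixed chirality and azimuthal number $m$ on the black hole (1), with smooth initial data $f$ of compact support in $r>r_+$. Put $k=|m|+\frac12$. For every $\delta>0$, as $t\to+\infty$,*

$$u(t)=(-1)^{k+1}\,\frac{4M\,(2k+1)!}{[(2k-1)!!]^2}\;\frac{\langle\!\langle\Phi,f\rangle\!\rangle\,\Phi}{t^{\,2|m|+3}}+O\big(t^{-(2|m|+4)+\delta}\big),\tag{32}$$

*uniformly on compact subsets of the exterior.*

The argument above bounds the local $L^2$ norm of the remainder by $Ct^{-(2|m|+4)+\delta}\sum_{j\le N}\|H^jf\|$. To make this pointwise, apply it to $H^jf$. Since $H\Phi=0$ and $\langle\!\langle\Phi,Hf\rangle\!\rangle=0$, every power of $H$ acting on the remainder decays at the same rate. Ellipticity of $H$ completes the proof.

The solution $\Phi$ is real analytic and non-zero, so it cannot vanish on an open set. The rate in (32) is therefore exact for all data outside the hyperplane $\langle\!\langle\Phi,f\rangle\!\rangle=0$. The charges and the rotation enter only through $M$ and $\Phi$.

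## VII. THE STATIC LIMIT

For $a=0$ we have $V=\Omega=0$, and the eigenspaces of $K^2$ decouple. The multipole called $\ell$ in [3] has total angular momentum $j=\ell+\frac12$. It is the lowest multipole of the sector $|m|=j$, so $k=\ell+1$. Writing $u=\zeta Y_++\chi Y_-$, $dr_*=n\,d\rho$ and $\Lambda=k/n$, Eq. (9) becomes the system of [3]:

$$i\partial_t\zeta=-\partial_{r_*}\chi-\Lambda\chi,\qquad i\partial_t\chi=\partial_{r_*}\zeta-\Lambda\zeta .\tag{33}$$

The zero-frequency solutions are $y^{\pm k}Y_\pm$, where now

$$y=\tfrac14\big(\sqrt r+\sqrt{r-r_H}\big)^2,\qquad y_H=r_H/4 .$$

The ingoing condition gives $\Phi=y^kY_+-i\,y_H^{2k}y^{-k}Y_-$. For data $(\zeta_0,\chi_0)$ the theorem reads

$$\begin{pmatrix}\zeta\\ \chi\end{pmatrix}=(-1)^\ell\frac{4M(2\ell+3)!}{[(2\ell+1)!!]^2}\,\frac{\mathcal I}{t^{2\ell+4}}\begin{pmatrix}y^k\\-i\,y_H^{2k}y^{-k}\end{pmatrix}+O\big(t^{-(2\ell+5)+\delta}\big),\tag{34}$$

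$$\mathcal I=\int\big(y^k\zeta_0-i\,y_H^{2k}y^{-k}\chi_0\big)\,dr_* .$$

For zero charges the exponent is the value $2j+3$ conjectured in [7].

In the static case no restriction on $m$ is needed. The sector $m=\frac12$ contains every multipole, and the radial operator does not depend on $m$. The $L^2$ bound on the remainder in this sector is therefore uniform over multipoles, and its square can be summed over all $(\ell,m)$. An arbitrary smooth compactly supported field thus equals its two $\ell=0$ tails, of order $t^{-4}$, up to $O(t^{-5+\delta})$.

It remains to explain the exponent $2\ell+3$. The equation integrated in [3] is

$$\partial_t^2\zeta-\partial_{r_*}^2\zeta+(\partial_{r_*}\Lambda+\Lambda^2)\zeta=0 .\tag{35}$$

Its solution with data $(\zeta,\partial_t\zeta)=(0,g)$ is $\int_0^t\zeta^D\,dt'$, where $\zeta^D$ is the first component of the Dirac solution with data $(g,0)$.

The integral $\int_0^\infty\zeta^Ddt$ is the first component of $-iR(0)(gY_+)$. This component solves $\partial_\rho\zeta=k\zeta$ and decays at infinity, so it is zero. Hence $\zeta=-\int_t^\infty\zeta^Ddt'$, and (34) gives

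$$\zeta=(-1)^{\ell+1}\frac{4M(2\ell+2)!}{[(2\ell+1)!!]^2}\,\frac{y^k}{t^{2\ell+3}}\int y^kg\,dr_*+O\big(t^{-(2\ell+4)+\delta}\big).\tag{36}$$

A non-zero initial value $\zeta_0$ adds the Dirac solution with data $(\zeta_0,0)$, which is absorbed in the remainder. Equation (36) is the law fitted in [3], now derived with its amplitude for all charges.

For a Dirac field, however, $g$ is not free. By (33), $g=iy^{-k}\partial_{r_*}(y^k\chi_0)$. The integral in (36) then vanishes for compactly supported data, and the leading term is (34).

## VIII. CONCLUDING REMARKS

We have obtained the exact late-time tail of every azimuthal mode of the massless Dirac field on the non-extremal rotating four-charge black holes. In the static case this settles the problem posed in [3], and shows that the Dirac field decays one power faster than generic solutions of its decoupled equation.

The proof used only the form (4), the reflection symmetry, regularity on the axis, and the three properties listed in Section II. It applies unchanged to any other analytic metric that shares them.

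Two limitations should be stated. For $a\ne0$ our constants depend on $m$, so the theorem covers finite sums of azimuthal modes but not infinite ones. We have also worked on compact subsets of the exterior. For the Kerr metric, the $t^{-4}$ law of [8] has neither restriction. Removing them for general charges, and treating extremal and higher-dimensional black holes, are natural next steps.
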